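\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Seg}{\mathfrak s}

\title[A Schur theorem for Hermitian metrics]
{A Schur Theorem for Hermitian Metrics with Nonpositive Chern Holomorphic Sectional Curvature}
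\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Schur theorem for the Chern connection in every dimension
\(n\geq2\). Let \(h\) be a Gauduchon metric on a compact complex manifold that
admits a K\"ahler metric. If the Chern holomorphic sectional curvature of
\(h\) is a nonpositive function of the point alone, then this function is
constant and \(h\) is K\"ahler. This is the equality case of a sharp estimate:
under pointwise \(\delta\)-pinching, the mean distortion between \(h\) and a
K\"ahler metric in the canonical class is at most \(1/\delta\). The K\"ahler
metric solves a fully nonlinear equation that replaces the K\"ahler--Einstein
equation. For arbitrary Hermitian metrics with pointwise constant nonpositive
curvature on canonically polarized manifolds, we prove a sharp lower bound for
the top Segre number, with equality only in the K\"ahler case.
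\end{abstract}

\maketitle

\section{Introduction}

Two classical facts make holomorphic sectional curvature rigid in K\"ahler
geometry. If it is constant, the metric is locally that of a complex space
form. Moreover, in dimension at least two it is constant as soon as it is
\emph{pointwise constant}, that is, independent of the direction at each
point. The second fact is the K\"ahler form of Schur's lemma
\cite[Chapter~IX, \S7]{KN}.

For the Chern connection of a Hermitian metric, the analogue of the first fact
is the Constant Holomorphic Sectional Curvature Conjecture. Its Chern version
is now largely understood. Huang and Wan \cite{HW} proved it for locally
conformal K\"ahler (LCK) metrics, completing work of Chen, Chen, and Nie
\cite{CCN}. Qin and Tian \cite{QT1,QT2} treated negative constants. Wang and
Zheng \cite{WZ} then proved that every compact Hermitian manifold with nonzero
constant curvature is K\"ahler. Zero curvature forces Chern flatness on compact
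threefolds \cite{CZ}, but not in dimensions at least seven \cite{QT1}.

The analogue of the second fact is less well understood. Schur's lemma fails
locally for Hermitian metrics, and non-K\"ahler metrics with pointwise constant
curvature exist even on compact orbifolds; see Remark~\ref{rem:orbifold}. What
one can hope for is the following.

\begin{conjecture}\label{conj}
If the Chern holomorphic sectional curvature of a compact Hermitian manifold of
dimension \(n\geq2\) is pointwise constant and not identically zero, then the
metric is K\"ahler.
\end{conjecture}

This is known for surfaces, by Apostolov, Davidov, and Mu\v{s}karov
\cite{ADM}. It is also known for LCK metrics, by Chen and Li
\cite[Theorem~1.2]{CL}, who built on the method of \cite{HW}. Both classes
have torsion determined by its trace.

In this paper we treat nonpositive curvature with no algebraic restriction on
the torsion. Recall that a metric \(h\) with fundamental form \(\omega\) is
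\emph{Gauduchon} if \(\partial\bar\partial\omega^{n-1}=0\). Every conformal
class on a compact manifold contains such a metric \cite{G77}, and every
balanced metric is one. We write
\[
\Seg_n(M)=\int_M c(TM)^{-1}
\]
for the top Segre number, and \(K_M^n\) for the self-intersection of the
canonical bundle.

\begin{theorem}\label{thm:main}
Let \(M^n\), \(n\geq2\), be a connected compact complex manifold that admits a
K\"ahler metric. Let \(h\) be a Hermitian metric on \(M\) whose Chern
holomorphic sectional curvature is pointwise constant, equal to a function
\(c\leq0\). Assume that either
\begin{enumerate}
\item[(a)] \(h\) is Gauduchon, or
\item[(b)] \(\displaystyle
\Seg_n(M)\leq\binom{2n}{n}\frac{K_M^n}{(n+1)^n}\).
\end{enumerate}
Then \(h\) is K\"ahler and \(c\) is constant. Hence \((M,h)\) is flat or a
quotient of complex hyperbolic space.
\end{theorem}

Condition (b) involves only the complex manifold. For \(n=2\) it is the
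Miyaoka--Yau inequality, and it holds with equality on ball quotients. When
\(c<0\), a theorem of Qin and Tian removes the need to assume that \(M\) is of
K\"ahler type.

\begin{corollary}\label{cor:negative}
A connected compact Gauduchon manifold of dimension \(n\geq2\) with pointwise
constant negative Chern holomorphic sectional curvature is a K\"ahler ball
quotient.
\end{corollary}

Case (a) comes from an estimate that does not need the curvature to be
pointwise constant. For \(0<\delta\leq1\), we call the curvature \(H_h\)
\emph{nonpositive and pointwise \(\delta\)-pinched} if
\(\max H_h\leq\delta\min H_h\leq0\) at each point, where the extrema are taken
over directions. Let \(\eta\) be the torsion \((1,0)\)-form of \(h\).

\begin{theorem}\label{thm:pinching}
Let \(M^n\), \(n\geq2\), be a connected compact complex manifold that admits a
K\"ahler metric. Let \(h\) be a Gauduchon metric whose curvature is
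nonpositive, pointwise \(\delta\)-pinched, and not identically zero. Then there
is a K\"ahler form \(\alpha\in2\pi c_1(K_M)\) such that
\begin{equation}\label{eq:distortion}
\int_M\frac{\tr_\omega\alpha+\frac12|\eta|_h^2}
{n\,(\alpha^n/\omega^n)^{1/n}}\;\alpha^n
\leq\frac1\delta\int_M\alpha^n .
\end{equation}
\end{theorem}

By the arithmetic--geometric mean inequality, the fraction on the left is at
least \(1\), and it measures how far \(\omega\) is from being conformal to
\(\alpha\). The estimate requires no bound on the torsion, and no bound on the
variation of the curvature from point to point.

Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj} in full. It leaves
open curvature that is positive somewhere, and metrics for which both (a) and
(b) fail. We also make no claim about the Levi-Civita connection, or about
zero curvature in dimensions four to six.

Our starting point is the argument of Qin and Tian \cite{QT1} for constant
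\(c<0\). They compare \(h\) with the K\"ahler--Einstein metric by an integrated
Chern--Lu formula, in the tradition of Royden \cite{Royden} and Wu--Yau
\cite{WY}; see also \cite{Tang,Wan}. When \(c\) is an unknown function, we need
an upper and a lower bound for its integral against comparable weights. To
obtain them, we replace the K\"ahler--Einstein metric by the solution of
\[
\Ric(\alpha)=-\alpha+\tfrac12\ddb\log\tr_\alpha\omega .
\]
The extra term lets us apply the integrated formula to the normalized metric
\(h/\tr_\alpha\omega\), which gives the upper bound. The scalar curvature of
\(h\) gives the lower bound. The equation places the weight in the second bound
between two elementary symmetric functions of the eigenvalues of \(\alpha\),
and this allows the two bounds to be combined.

For case (b) we show that the top Segre number is a fixed multiple of
\(\int_Mc^n\omega^n\). The components of the curvature that \(H_h\) does not
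detect drop out after a Gaussian integration by parts. A Monge--Amp\`ere
argument then bounds this integral from below by the canonical volume.

Section~2 fixes notation and collects known results. Section~3 constructs the
comparison metric and proves the curvature inequality. Sections~4 and~5 treat
the two branches (a) and (b). Section~6 assembles the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}

All manifolds are connected and compact, of complex dimension \(n\geq2\). We
identify real \((1,1)\)-forms with Hermitian tensors. For a positive form
\(\alpha\) we write
\[
\tr_\alpha\theta=\alpha^{i\bar j}\theta_{i\bar j},\qquad
\Delta_\alpha u=\alpha^{i\bar j}u_{i\bar j},\qquad
\langle\theta,\theta'\rangle_\alpha
=\alpha^{i\bar\ell}\alpha^{k\bar j}\theta_{i\bar j}\theta'_{k\bar\ell}.
\]

\subsection{Chern holomorphic sectional curvature}

Let \(\omega=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j\). The Chern
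curvature and its holomorphic sectional curvature are
\[
R^h_{i\bar jk\bar\ell}
=-\partial_i\partial_{\bar j}h_{k\bar\ell}
+h^{p\bar q}\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar\ell},
\qquad
H_h(X)=\frac{R^h(X,\bar X,X,\bar X)}{|X|_h^4}.
\]
Under a conformal change,
\begin{equation}\label{eq:conformal}
R^{e^vh}_{i\bar jk\bar\ell}
=e^v\bigl(R^h_{i\bar jk\bar\ell}-v_{i\bar j}h_{k\bar\ell}\bigr).
\end{equation}
The first Chern--Ricci form is \(\rho_h=-\ddb\log\det h\), and \(-\rho_h\)
represents \(2\pi c_1(K_M)\). The two scalar curvatures are
\[
s=h^{i\bar j}h^{k\bar\ell}R^h_{i\bar jk\bar\ell}=\tr_\omega\rho_h,
\qquad
\hat s=h^{i\bar\ell}h^{k\bar j}R^h_{i\bar jk\bar\ell}.
\]

Let \(\E_\alpha\) denote expectation over a vector \(X\in T^{1,0}_pM\) whose
coordinates in an \(\alpha\)-unitary frame are independent standard complex
Gaussians. In such a frame, Wick's formula gives
\begin{equation}\label{eq:wick}
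\begin{split}
\E_\alpha R^h(X,\bar X,X,\bar X)
&=\sum_{i,k}\bigl(R^h_{i\bar ik\bar k}+R^h_{i\bar kk\bar i}\bigr),\\
\E_\alpha|X|_h^4
&=(\tr_\alpha\omega)^2+|\omega|_\alpha^2
\geq\frac{n+1}{n}(\tr_\alpha\omega)^2 .
\end{split}
\end{equation}
Define two continuous functions \(\kappa_-\leq\kappa_+\) on \(M\) by
\[
\kappa_-=-\frac{n+1}{2}\max_XH_h(X),
\qquad
\kappa_+=-\frac{n+1}{2}\min_XH_h(X).
\]
The pinching condition reads \(0\leq\delta\kappa_+\leq\kappa_-\). If
\(H_h\equiv c\) is pointwise constant, both functions equal
\(\kappa:=-(n+1)c/2\). Taking \(\alpha=\omega\) in \eqref{eq:wick} gives
\begin{equation}\label{eq:average}
s+\hat s\geq-2n\kappa_+ ,
\end{equation}
with equality in the pointwise constant case.

\subsection{Gauduchon metrics and the canonical bundle}

The torsion form \(\eta\) is the \((1,0)\)-form defined by
\(\partial\omega^{n-1}=\eta\wedge\omega^{n-1}\). It satisfies
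\[
n\,\ddb\,\omega^{n-1}=\bigl(|\eta|_h^2-s+\hat s\bigr)\omega^n ;
\]
see \cite{G84} or \cite[\S2]{QT1}. Hence, for a Gauduchon metric,
\begin{equation}\label{eq:gauduchon}
s-\hat s=|\eta|_h^2,
\qquad
\int_M\Delta_\omega u\;\omega^n=0
\quad\text{for all }u\in C^\infty(M).
\end{equation}

We shall quote the following results.

\begin{proposition}\label{prop:known}
Let \(M\) admit a K\"ahler metric, and let \(h\) be any Hermitian metric on
\(M\).
\begin{enumerate}
\item[(i)] \textup{(Wan \cite[Theorem~1.1]{Wan})} If \(H_h\leq0\), and
\(H_h<0\) in all directions at some point, then \(K_M\) is ample.
\item[(ii)] \textup{(Qin--Tian \cite[Theorem~B]{QT1})} If \(H_h\equiv0\), then
\(h\) is K\"ahler and flat.
\end{enumerate}
\end{proposition}

\section{The comparison metric and the curvature inequality}

In this section \(K_M\) is ample and \(h\) is an arbitrary Hermitian metric.

\subsection{The Chern--Lu identity}

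Let \(\alpha\) be a K\"ahler form, with connection \(\nabla\), and let \(g\) be
a Hermitian metric. Computing in normal coordinates for \(\alpha\), one finds
\begin{equation}\label{eq:chernlu}
R^g_{i\bar jk\bar\ell}
=-\nabla_{\bar j}\nabla_ig_{k\bar\ell}
+g^{p\bar q}\,\nabla_ig_{k\bar q}\,\nabla_{\bar j}g_{p\bar\ell}
+R^\alpha_{i\bar jk}{}^{p}\,g_{p\bar\ell}.
\end{equation}
We need two consequences. The first is the usual Chern--Lu inequality
\cite{Lu}. The second is its symmetrized and integrated form, as used in
\cite{QT1}.

\begin{lemma}\label{lem:chernlu}
Put \(t=\tr_\alpha\omega\). There is a constant \(C\), depending only on \(h\),
such that
\begin{equation}\label{eq:pointwise}
\Delta_\alpha\log t\geq t^{-1}\langle\Ric(\alpha),\omega\rangle_\alpha-Ct .
\end{equation}
Moreover, every Hermitian metric \(g\) satisfies
\begin{equation}\label{eq:integrated}
\int_M\E_\alpha R^g(X,\bar X,X,\bar X)\,\alpha^n
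\geq2\int_M\langle\Ric(\alpha),g\rangle_\alpha\,\alpha^n .
\end{equation}
\end{lemma}

\begin{proof}
Choose an \(\alpha\)-unitary frame in which \(h\) is diagonal, with eigenvalues
\(\mu_p\). Contracting \eqref{eq:chernlu} for \(g=h\) gives
\[
\Delta_\alpha t
=\langle\Ric(\alpha),\omega\rangle_\alpha
+\sum_{i,k,p}\mu_p^{-1}|\nabla_ih_{k\bar p}|^2
-\sum_{i,k}R^h_{i\bar ik\bar k}.
\]
The last sum is at most \(Ct^2\). By the Cauchy--Schwarz inequality,
\[
|\partial t|_\alpha^2
=\sum_i\Bigl|\sum_p\nabla_ih_{p\bar p}\Bigr|^2
\leq t\sum_{i,p}\mu_p^{-1}|\nabla_ih_{p\bar p}|^2 .
\]
This proves \eqref{eq:pointwise}.

For \eqref{eq:integrated}, insert \eqref{eq:chernlu} into the first line of
\eqref{eq:wick}, written for \(g\). The second derivative terms are
divergences, so they integrate to zero. By the K\"ahler symmetries of
\(R^\alpha\), the curvature terms add up to
\(2\langle\Ric(\alpha),g\rangle_\alpha\). The quadratic terms add up to
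\[
\frac12\sum_{i,k}g^{p\bar q}
\bigl(\nabla_ig_{k\bar q}+\nabla_kg_{i\bar q}\bigr)
\overline{\bigl(\nabla_ig_{k\bar p}+\nabla_kg_{i\bar p}\bigr)}\geq0 .
\qedhere
\]
\end{proof}

\subsection{The comparison metric}

For a positive \((1,1)\)-form \(\alpha\), let \(\sigma_k\) be the \(k\)-th
elementary symmetric function of its eigenvalues with respect to \(\omega\).
Thus \(\sigma_1=\tr_\omega\alpha\), \(\sigma_n=\alpha^n/\omega^n\), and
\(\sigma_{n-1}=\sigma_n\tr_\alpha\omega\). Set
\[
F(\alpha)=\frac12\log\frac{\sigma_n\sigma_{n-1}}{n}
=\log\frac{\alpha^n}{\omega^n}+\frac12\log\frac{\tr_\alpha\omega}{n}.
\]
The first expression shows that \(F\) is increasing and concave on the cone of
positive forms.

\begin{proposition}\label{prop:existence}
There is a smooth real function \(\varphi\) such that
\begin{equation}\label{eq:PDE}
\alpha=-\rho_h+\ddb\varphi>0,
\qquad
F(\alpha)=\varphi .
\end{equation}
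The K\"ahler form \(\alpha\) satisfies
\begin{equation}\label{eq:ricci}
\Ric(\alpha)=-\alpha+\tfrac12\ddb\log\tr_\alpha\omega .
\end{equation}
\end{proposition}

\begin{proof}
Since \(K_M\) is ample, there is a function \(\varphi_0\) with
\(\beta=-\rho_h+\ddb\varphi_0>0\). For \(\tau\in[0,1]\) put
\(f_\tau=(1-\tau)F(\beta)+\tau\varphi_0\), and consider
\begin{equation}\label{eq:path}
\alpha=\beta+\ddb\psi>0,
\qquad
F(\alpha)=\psi+f_\tau .
\end{equation}
At \(\tau=0\) the function \(\psi=0\) is a solution. A solution at \(\tau=1\)
gives \eqref{eq:PDE}, with \(\varphi=\psi+\varphi_0\).

Write \(t=\tr_\alpha\omega\). In the frame used in the proof of
Lemma~\ref{lem:chernlu}, the linearization of \(F\) is
\[
\mathcal Lu
=\Delta_\alpha u-\frac1{2t}\langle\ddb u,\omega\rangle_\alpha
=\sum_i\Bigl(1-\frac{\mu_i}{2t}\Bigr)u_{i\bar i}.
\]
Its coefficients lie between \(1/2\) and \(1\). Thus \(\mathcal L-1\) is
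invertible on H\"older spaces, and the set of \(\tau\) for which
\eqref{eq:path} is solvable is open. To show that it is closed, we derive
estimates with constants independent of \(\tau\).

At a maximum of \(\psi\) we have \(\alpha\leq\beta\), so
\(\psi\leq F(\beta)-f_\tau\) there. The reverse inequality holds at a minimum.
Hence \(|\psi|\leq C\).

Next, \(\Ric(\alpha)=\rho_h-\ddb\log\sigma_n\), so \eqref{eq:path} gives
\begin{equation}\label{eq:ricci-path}
\Ric(\alpha)=-\alpha+\ddb(\varphi_0-f_\tau)+\tfrac12\ddb\log t .
\end{equation}
The middle term is at least \(-C\omega\), and
\(|\omega|_\alpha^2\leq t^2\). Substituting into \eqref{eq:pointwise} and
moving the last term to the left, we obtain
\[
\mathcal L\log t\geq-1-C_1t .
\]
On the other hand, for some fixed \(\varepsilon>0\),
\[
\mathcal L\psi
=\sum_i\Bigl(1-\frac{\mu_i}{2t}\Bigr)(1-\beta_{i\bar i})
\leq n-\tfrac12\tr_\alpha\beta
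\leq n-\varepsilon t .
\]
Take \(A=(C_1+1)/\varepsilon\). At a maximum of \(\log t-A\psi\), these two
inequalities give \(t\leq1+An\). Since \(\psi\) is bounded, it follows that
\(t\leq C\) on \(M\), and so \(\alpha\geq C^{-1}\omega\).

The inequality \(t\geq n\sigma_n^{-1/n}\) gives
\(F(\alpha)\geq(1-\frac1{2n})\log\sigma_n\). Hence \(\sigma_n\leq C\), and
therefore
\[
C^{-1}\omega\leq\alpha\leq C\omega .
\]
In particular \(\psi\) and \(\Delta_\beta\psi\) are bounded, so the right side
of \eqref{eq:path} is bounded in a H\"older norm. The equation is concave and,
by the last display, uniformly elliptic. The complex Evans--Krylov estimate
\cite[Theorem~1.2]{TWWY} therefore bounds \(\psi\) in \(C^{2,\gamma}\) for some
\(\gamma>0\). Schauder estimates then bound all derivatives, which proves
closedness. Finally, \eqref{eq:ricci} is \eqref{eq:ricci-path} at \(\tau=1\).
\end{proof}

\subsection{The curvature inequality}

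\begin{proposition}\label{prop:schwarz}
If \(H_h\leq0\), then the form \(\alpha\) of Proposition~\ref{prop:existence}
satisfies
\begin{equation}\label{eq:schwarz}
\int_M\kappa_-\,\sigma_{n-1}\,\omega^n\leq n\int_M\sigma_n\,\omega^n .
\end{equation}
\end{proposition}

\begin{proof}
Let \(t=\tr_\alpha\omega\) and \(g=h/t\), so that \(\tr_\alpha g=1\). By
\eqref{eq:conformal},
\[
R^g_{i\bar jk\bar\ell}
=t^{-1}R^h_{i\bar jk\bar\ell}+(\log t)_{i\bar j}\,g_{k\bar\ell}.
\]
Since \(\kappa_-\geq0\), formula \eqref{eq:wick} yields
\[
\E_\alpha R^g(X,\bar X,X,\bar X)
\leq-\frac2n\,\kappa_-t+\Delta_\alpha\log t
+\langle\ddb\log t,g\rangle_\alpha .
\]
By \eqref{eq:ricci},
\[
2\langle\Ric(\alpha),g\rangle_\alpha
=-2+\langle\ddb\log t,g\rangle_\alpha .
\]
Insert both formulas into \eqref{eq:integrated}. The pairings with
\(\ddb\log t\) cancel, and \(\Delta_\alpha\log t\) integrates to zero. What
remains is
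\[
\int_M\kappa_-t\,\alpha^n\leq n\int_M\alpha^n .
\]
This is \eqref{eq:schwarz}, because \(\alpha^n=\sigma_n\omega^n\) and
\(t\sigma_n=\sigma_{n-1}\).
\end{proof}

\section{The Gauduchon branch}

We now bound the curvature from the other side, using the scalar curvature.

\begin{proof}[Proof of Theorem~\ref{thm:pinching}]
The curvature is not identically zero, so \(\kappa_+>0\) at some point. By the
pinching condition, \(H_h<0\) in all directions there. Thus \(K_M\) is ample by
Proposition~\ref{prop:known}(i). Let \(\alpha\) and \(\varphi\) be given by
Proposition~\ref{prop:existence}.

By \eqref{eq:average} and \eqref{eq:gauduchon}, we have
\(s\geq-n\kappa_++\frac12|\eta|_h^2\). The \(\omega\)-trace of the first
equation in \eqref{eq:PDE} is \(\sigma_1=-s+\Delta_\omega\varphi\). Hence
\begin{equation}\label{eq:trace}
\sigma_1+\tfrac12|\eta|_h^2\leq n\kappa_++\Delta_\omega\varphi .
\end{equation}

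Introduce the positive functions
\[
x=\sigma_n^{1/n},\qquad
y=\Bigl(\frac{\sigma_{n-1}}{n}\Bigr)^{1/(n-1)},\qquad
z=e^{2\varphi/(2n-1)} .
\]
The arithmetic--geometric mean inequality gives \(x\leq y\). The equation
\(F(\alpha)=\varphi\) says that \(z^{2n-1}=x^ny^{n-1}\). Therefore
\begin{equation}\label{eq:sandwich}
x\leq z\leq y .
\end{equation}

Write \(z^{n-1}=e^{b\varphi}\), where \(b=2(n-1)/(2n-1)>0\). Applying the
second identity in \eqref{eq:gauduchon} to \(u=e^{b\varphi}\), we get
\begin{equation}\label{eq:parts}
\int_Mz^{n-1}\Delta_\omega\varphi\;\omega^n
=-b\int_Mz^{n-1}|\partial\varphi|_h^2\,\omega^n\leq0 .
\end{equation}
Combining these facts,
\begin{align*}
\int_Mx^{n-1}\bigl(\sigma_1+\tfrac12|\eta|_h^2\bigr)\omega^n
&\leq\int_Mz^{n-1}\bigl(\sigma_1+\tfrac12|\eta|_h^2\bigr)\omega^n
&&\text{by \eqref{eq:sandwich}}\\
&\leq n\int_M\kappa_+z^{n-1}\omega^n
&&\text{by \eqref{eq:trace}, \eqref{eq:parts}}\\
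&\leq\frac n\delta\int_M\kappa_-y^{n-1}\omega^n
&&\text{by pinching, \eqref{eq:sandwich}}\\
&\leq\frac n\delta\int_Mx^n\omega^n
&&\text{by \eqref{eq:schwarz}.}
\end{align*}
Since \(\alpha^n=x^n\omega^n\), this is \eqref{eq:distortion}.
\end{proof}

\begin{proposition}\label{prop:gauduchon}
If \(\delta=1\) in Theorem~\ref{thm:pinching}, then \(h\) is K\"ahler.
\end{proposition}

\begin{proof}
We have \(\sigma_1\geq nx\), with equality exactly where \(\alpha=x\omega\).
For \(\delta=1\), inequality \eqref{eq:distortion} therefore forces \(\eta=0\)
and \(\alpha=x\omega\) on \(M\). Both \(\omega^{n-1}\) and
\(\alpha^{n-1}=x^{n-1}\omega^{n-1}\) are then closed, so
\(dx\wedge\omega^{n-1}=0\). Hence \(x\) is constant, and \(\omega=\alpha/x\) is
K\"ahler.
\end{proof}

\section{The Chern number branch}

In this section \(h\) need not be Gauduchon. We first compute the top Segre
number. Expressing Segre forms as averages of powers of the curvature is
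standard; see, for example, \cite{Diverio}. The use of connections compatible
only with \(\bar\partial\) goes back to Atiyah \cite{Atiyah}.

\begin{lemma}\label{lem:segre}
Let \((M,h)\) be any compact Hermitian manifold with pointwise constant
curvature \(c\), of arbitrary sign, and let \(\kappa=-(n+1)c/2\). Then
\begin{equation}\label{eq:segre}
\Seg_n(M)=\binom{2n}{n}\frac{1}{(2\pi)^n(n+1)^n}\int_M\kappa^n\omega^n .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\Gamma^p_{ik}\) be the Christoffel symbols of the Chern connection. Let
\(D\) be the connection on \(T^{1,0}M\) with \((0,1)\)-part \(\bar\partial\)
and symbols \(\frac12(\Gamma^p_{ik}+\Gamma^p_{ki})\). Its curvature has only
components of types \((2,0)\) and \((1,1)\). For reasons of bidegree, only the
\((1,1)\)-component \(\Theta\) contributes to characteristic forms of top
degree. In an \(h\)-unitary frame at a point,
\[
\langle\Theta X,X\rangle_h
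=\frac12\sum_{i,j}\frac{\partial N_j}{\partial X^i}\,dz^i\wedge d\bar z^j,
\qquad
N_j(X)=R^h_{i\bar jk\bar\ell}X^iX^k\bar X^\ell .
\]
Write \(\E=\E_\omega\). For a matrix \(B\), we have the power series identity
\(\det(1+B)^{-1}=\E\exp(-\langle BX,X\rangle)\). Apply it to
\(B=\frac{\sqrt{-1}}{2\pi}\Theta\). This shows that \(\Seg_n(M)\) is the
integral of the form
\begin{equation}\label{eq:segre-form}
\frac{(-1)^n}{n!\,(4\pi)^n}\;
\E\det\Bigl(\frac{\partial N_j}{\partial X^i}\Bigr)\;\omega^n .
\end{equation}

We claim that the expectation depends only on \(c\). Put
\[
N^0_j=c|X|^2X^j,\qquad
P_j=N_j-N^0_j,\qquad
J_{ij}(\tau)=\frac{\partial(N^0_j+\tau P_j)}{\partial X^i}.
\]
The hypothesis on the curvature says that \(\sum_jN_j\bar X^j=c|X|^4\).
Consequently,
\begin{equation}\label{eq:eigen}
\sum_jP_j\bar X^j=0,
\qquad
\sum_jJ_{ij}(\tau)\bar X^j=2c|X|^2\bar X^i .
\end{equation}
If \(c=0\) at the given point, the second identity gives \(\det J(\tau)=0\) for
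every \(\tau\), and the claim holds.

Suppose that \(c\neq0\), and let \(C_{ij}\) be the cofactor of \(J_{ij}\).
Multiplying \(\sum_iJ_{ik}C_{ij}=\delta_{jk}\det J\) by \(\bar X^k\) and using
\eqref{eq:eigen}, we get
\begin{equation}\label{eq:cofactor}
2c|X|^2\sum_i\bar X^iC_{ij}=(\det J)\,\bar X^j .
\end{equation}
Since \(J\) is a Jacobian matrix in the variables \(X^i\), Piola's identity
\(\sum_i\partial C_{ij}/\partial X^i=0\) holds. Integration by parts against
\(e^{-|X|^2}\) now gives
\[
\frac{d}{d\tau}\E\det J
=\E\sum_{i,j}C_{ij}\frac{\partial P_j}{\partial X^i}
=\E\sum_{i,j}\bar X^iC_{ij}P_j=0,
\]
where the last step uses \eqref{eq:cofactor} and the first identity in
\eqref{eq:eigen}. This proves the claim.

At \(\tau=0\) we have \(J_{ij}=c(|X|^2\delta_{ij}+\bar X^iX^j)\), whose
determinant is \(2c^n|X|^{2n}\). Since \(\E|X|^{2n}=(2n-1)!/(n-1)!\), the form
\eqref{eq:segre-form} equals \(\binom{2n}{n}(-c/4\pi)^n\omega^n\). This is
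\eqref{eq:segre}.
\end{proof}

The next proof uses the familiar device of estimating an intersection number
through a Monge--Amp\`ere equation; compare \cite{Popovici}.

\begin{proposition}\label{prop:chern-number}
Let \(K_M\) be ample, and let \(h\) have pointwise constant curvature \(c\).
Suppose that \(c\leq0\) or that \(n\) is even. Then
\begin{equation}\label{eq:chern-number}
\Seg_n(M)\geq\binom{2n}{n}\frac{K_M^n}{(n+1)^n},
\end{equation}
with equality if and only if \(h\) is K\"ahler.
\end{proposition}

\begin{proof}
In both cases \(\kappa^n=|\kappa|^n\). By Lemma~\ref{lem:segre}, inequality
\eqref{eq:chern-number} is equivalent to
\begin{equation}\label{eq:volume}
\int_M|\kappa|^n\omega^n\geq(2\pi)^nK_M^n .
\end{equation}

Let \(h_0=e^vh\) be a Gauduchon metric, and mark the objects attached to it by
a subscript \(0\). Put \(V=\int_M\omega_0^n\). By \eqref{eq:conformal} and the
equality case of \eqref{eq:average},
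\[
s_0+\hat s_0=-2n\kappa e^{-v}-(n+1)\Delta_{\omega_0}v .
\]
Together with \eqref{eq:gauduchon}, this gives
\(-\int_Ms_0\,\omega_0^n\leq n\int_M\kappa e^{-v}\omega_0^n\).

By Yau's theorem \cite{Yau}, there is a K\"ahler form
\(\gamma=-\rho_{h_0}+\ddb u\) with
\[
\gamma^n=\lambda^n\omega_0^n,
\qquad
\lambda=\bigl((2\pi)^nK_M^n/V\bigr)^{1/n}.
\]
The arithmetic--geometric mean inequality and H\"older's inequality yield
\begin{align*}
\lambda V
&\leq\frac1n\int_M\tr_{\omega_0}\gamma\;\omega_0^n
=-\frac1n\int_Ms_0\,\omega_0^n\\
&\leq\int_M\kappa e^{-v}\omega_0^n
\leq\Bigl(\int_M|\kappa|^n\omega^n\Bigr)^{1/n}V^{(n-1)/n}.
\end{align*}
This proves \eqref{eq:volume}.

Suppose that equality holds. Then \(\gamma=\lambda\omega_0\), so \(h_0\) is
K\"ahler, and \(\kappa e^{-v}=\lambda\) is constant. As in the curvature
identity of Huang and Wan \cite{HW}, symmetrizing \eqref{eq:conformal}
determines the full curvature tensor of \(h_0\). Its Ricci contraction is
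\[
\Ric(\omega_0)
=-\lambda\omega_0
-\frac14\bigl((n+2)\,\ddb v+(\Delta_{\omega_0}v)\,\omega_0\bigr).
\]
Taking the exterior derivative gives
\(d(\Delta_{\omega_0}v)\wedge\omega_0=0\). Since \(n\geq2\), the function
\(\Delta_{\omega_0}v\) is constant. Hence \(v\) is constant, and \(h\) is
K\"ahler.

Conversely, if \(h\) is K\"ahler, then \(-\rho_h=\kappa\omega\), and equality
holds in \eqref{eq:volume}.
\end{proof}

\begin{corollary}
Let \(M\) be a compact ball quotient of dimension \(n\geq2\), and let \(h\) be
a Hermitian metric on \(M\) with pointwise constant curvature \(c\). If
\(c\leq0\) or \(n\) is even, then \(h\) is a constant multiple of the complex
hyperbolic metric.
\end{corollary}

\begin{proof}
Applied to the complex hyperbolic metric, Proposition~\ref{prop:chern-number}
shows that equality holds in \eqref{eq:chern-number}. Applied to \(h\), it then
shows that \(h\) is K\"ahler, hence K\"ahler--Einstein by Schur's lemma. The
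conclusion follows from the uniqueness of K\"ahler--Einstein metrics of
negative curvature.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(c\equiv0\), then \(h\) is K\"ahler and flat by
Proposition~\ref{prop:known}(ii). Otherwise \(c<0\) at some point, and \(K_M\)
is ample by Proposition~\ref{prop:known}(i).

In case (a), the curvature is pointwise \(1\)-pinched, so \(h\) is K\"ahler by
Proposition~\ref{prop:gauduchon}. In case (b), equality must hold in
\eqref{eq:chern-number}, so \(h\) is K\"ahler by
Proposition~\ref{prop:chern-number}.

In both cases Schur's lemma for K\"ahler metrics shows that \(c\) is constant,
and this constant is negative. Since \(h\) is complete, its universal cover is
complex hyperbolic space \cite[Chapter~IX, \S7]{KN}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:negative}]
By the Ahlfors--Schwarz lemma, \(M\) is Kobayashi hyperbolic. A compact
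Kobayashi hyperbolic complex manifold is projective, by the canonical ampleness
theorem of Qin and Tian \cite{QT2}; this is the only place where we use that
result. Theorem~\ref{thm:main}(a) now applies.
\end{proof}

\begin{remark}\label{rem:orbifold}
Conjecture~\ref{conj} fails for compact orbifolds. A weighted projective space
with unequal weights carries a Bochner--K\"ahler metric \(g\) that is not
Einstein \cite[Theorem~4.29]{Bryant}. Its second Betti number is one, so there
are a constant \(\mu\) and a nonconstant function \(f\) with
\[
\ddb f=\frac{4}{n+2}\bigl(\Ric(\omega_g)-\mu\,\omega_g\bigr).
\]
Since the Bochner tensor of \(g\) vanishes, \eqref{eq:conformal} shows that the
non-K\"ahler metric \(e^fg\) has pointwise constant curvature
\[
c=\frac{2e^{-f}}{n+2}\Bigl(2\mu-\frac{s_g}{n+1}\Bigr).
\]
A proof of the full conjecture must therefore use the smoothness of \(M\), as
the proofs in the LCK case \cite{HW,CL} do.
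\end{remark}

\begin{thebibliography}{TWWY15}

\bibitem[ADM96]{ADM}
V.~Apostolov, J.~Davidov, and O.~Mu\v{s}karov,
\emph{Compact self-dual Hermitian surfaces},
Trans. Amer. Math. Soc. \textbf{348} (1996), 3051--3063.

\bibitem[Ati57]{Atiyah}
M.~F. Atiyah,
\emph{Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Bry01]{Bryant}
R.~L. Bryant,
\emph{Bochner--K\"ahler metrics},
J. Amer. Math. Soc. \textbf{14} (2001), 623--715.

\bibitem[CCN21]{CCN}
H.~Chen, L.~Chen, and X.~Nie,
\emph{Chern--Ricci curvatures, holomorphic sectional curvature and Hermitian
metrics},
Sci. China Math. \textbf{64} (2021), 763--780.

\bibitem[CL26]{CL}
S.~Chen and J.~Li,
\emph{Compact balanced threefolds and LCK manifolds with constant holomorphic
sectional curvature},
arXiv:2608.05598.

\bibitem[CZ26]{CZ}
S.~Chen and F.~Zheng,
\emph{Hermitian threefolds with constant holomorphic sectional curvature},
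arXiv:2609.39282.

\bibitem[Div16]{Diverio}
S.~Diverio,
\emph{Segre forms and Kobayashi--L\"ubke inequality},
Math. Z. \textbf{283} (2016), 1033--1047.

\bibitem[Gau77]{G77}
P.~Gauduchon,
\emph{Le th\'eor\`eme de l'excentricit\'e nulle},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{285} (1977), A387--A390.

\bibitem[Gau84]{G84}
P.~Gauduchon,
\emph{La \(1\)-forme de torsion d'une vari\'et\'e hermitienne compacte},
Math. Ann. \textbf{267} (1984), 495--518.

\bibitem[HW26]{HW}
Z.~Huang and X.~Wan,
\emph{Compact locally conformal K\"ahler manifolds with constant Chern
holomorphic sectional curvature},
arXiv:2606.24425.

\bibitem[KN69]{KN}
S.~Kobayashi and K.~Nomizu,
\emph{Foundations of differential geometry, Vol.~II},
Interscience, 1969.

\bibitem[Lu68]{Lu}
Y.-C. Lu,
\emph{Holomorphic mappings of complex manifolds},
J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem[Pop16]{Popovici}
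D.~Popovici,
\emph{Sufficient bigness criterion for differences of two nef classes},
Math. Ann. \textbf{364} (2016), 649--655.

\bibitem[QT26a]{QT1}
X.~Qin and Y.~Tian,
\emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and
flatness counterexamples},
arXiv:2609.25762.

\bibitem[QT26b]{QT2}
X.~Qin and Y.~Tian,
\emph{Hyperbolicity, canonical ampleness, and compact complex spaces of general
type},
arXiv:2611.41453.

\bibitem[Roy80]{Royden}
H.~L. Royden,
\emph{The Ahlfors--Schwarz lemma in several complex variables},
Comment. Math. Helv. \textbf{55} (1980), 547--558.

\bibitem[Tan26]{Tang}
K.~Tang,
\emph{Hermitian manifolds with nonpositive holomorphic sectional curvature},
arXiv:2607.23246.

\bibitem[TWWY15]{TWWY}
V.~Tosatti, Y.~Wang, B.~Weinkove, and X.~Yang,
\emph{\(C^{2,\alpha}\) estimates for nonlinear elliptic equations in complex
and almost complex geometry},
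Calc. Var. Partial Differential Equations \textbf{54} (2015), 431--453.

\bibitem[Wan26]{Wan}
X.~Wan,
\emph{Positivity of the canonical bundle and Hermitian metrics with
quasi-negative holomorphic sectional curvature},
arXiv:2610.08111.

\bibitem[WZ26]{WZ}
Q.~Wang and F.~Zheng,
\emph{Compact Hermitian manifolds of nonzero constant Chern holomorphic
sectional curvature are K\"ahler},
arXiv:2612.20899.

\bibitem[WY16]{WY}
D.~Wu and S.-T. Yau,
\emph{Negative holomorphic curvature and positive canonical bundle},
Invent. Math. \textbf{204} (2016), 595--604.

\bibitem[Yau78]{Yau}
S.-T. Yau,
\emph{On the Ricci curvature of a compact K\"ahler manifold and the complex
Monge--Amp\`ere equation, I},
Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
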